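# The Minimax Regret of Dynamic Matching with Post-allocation Service

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansak, Lee, Manshadi, Niazadeh and Paulson (2024) introduced a dynamic matching problem in which each matched case uses part of a quota and then queues for a server. We determine its minimax regret. Let $T$ be the horizon, $\gamma$ the congestion penalty, and $\epsilon$ the smallest difference between a service rate and the corresponding quota per period. Up to the point where regret becomes linear, the minimax regret is
$$\Theta\Big(\sqrt T+\min\big\{\gamma/\epsilon_+,\ \sqrt{\gamma T}\big\}\Big).$$
This holds for positive, zero and negative $\epsilon$, and whether or not backlogs are observed. Our upper bounds make no assumption on the arrival distribution. For $\epsilon\ge0$ we also obtain the optimal dependence on the number of affiliates and on their individual quotas.

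## 1. Introduction

A refugee resettlement agency assigns arriving cases to local affiliates, each with an annual quota and a small staff. A good assignment rule must earn high rewards without letting cases pile up. Bansak et al. (2024) modeled this trade-off and gave learning algorithms for it. This paper identifies the best regret that any algorithm can guarantee in their model. We first recall what is known, then describe our contributions and the related literature.

### 1.1 Background on Existing Guarantees

The main theorem of Bansak et al. bounds the regret of their congestion-aware algorithm CA-DL by $O(\sqrt T+\gamma/\epsilon)$. With a different step size the bound is $O(\sqrt{\gamma T})$ when $\epsilon=O(1/\sqrt T)$. These results leave four gaps.

1. **Backlog information.** CA-DL observes every backlog. Their congestion-oblivious algorithm CO-DL is analyzed only for constant $\epsilon$ and a Lipschitz reward density. Near criticality it can have regret $\Omega(\gamma\sqrt T)$.
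2. **Tied cases and problem size.** Cases that must go to a particular affiliate are assumed to leave $\Omega(T)$ of its quota unused. The number of affiliates is treated as a constant.
3. **Service rates.** Every server is assumed fast enough to clear its quota, that is, $\epsilon\ge0$.
4. **Tightness.** For $\gamma=o(T)$, their lower bound against the actual offline benchmark covers constant $\epsilon$. Their $\Omega(\sqrt{\gamma T})$ bound concerns $\epsilon=0$ and a stronger benchmark that pays no congestion cost.

This leads to our question.

> *What is the optimal regret when the arrival distribution, the service rates and the backlog information are all unrestricted?*

### 1.2 Our Contributions

**A sharp bound in every information setting (Section 3).** Suppose affiliate $i$ has quota $c_i=\rho_iT$ and service rate $\rho_i+\epsilon_i$ with $\epsilon_i\ge0$, and let $\alpha$ be the over-allocation penalty. A score-based algorithm has regret at most
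$$\sum_i\Big[(4+\alpha)\sqrt{c_i}+5\min\{\gamma\rho_i/\epsilon_i,\ \sqrt{\gamma c_i}\}\Big]$$
for every arrival distribution (Theorem 1). It needs no backlog observations, although it does use the service rates or lower bounds on them. For example, at $\epsilon=0$ and $\gamma=\sqrt T$ it has regret $O(T^{3/4})$, whereas CO-DL can have linear regret.

**Arbitrary service rates (Section 4).** When a server is slower than its quota, the optimal flow changes over time and must be planned from a distribution that is still being learned. We obtain regret $O(\sqrt{(1+\gamma)T})$ for all service rates (Theorem 2). The main idea is to re-solve using the centroid of the nearly optimal dual prices.

**Matching lower bounds (Section 5).** We prove a matching lower bound, affiliate by affiliate, against the actual offline benchmark (Theorem 3). It applies even to algorithms that know the distribution and see all backlogs. Hence backlog information does not change the order of the worst-case regret.

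### 1.3 Related Literature

The closest work is Bansak et al. (2024). Theorem 1 builds on their combination of dual learning (Agrawal and Devanur 2015, Balseiro et al. 2023) with drift-plus-penalty control (Neely 2010). Running such controls on estimated queue lengths is also a familiar idea in network control.

Allocation under non-stationarity has been studied with forecasts or samples supplied in advance (Jiang et al. 2020, Xu et al. 2026). In Section 4 nothing is supplied in advance. The structural tools there are gross substitutes (Kelso and Crawford 1982) and translation submodularity (Murota 2003).

Spencer et al. (2014) showed the value of future information in admission control, and our offline rule resembles their no-job-left-behind policy. The potential in our lower bound comes from Brownian control (Harrison and Taksar 1983). The $\sqrt T$ instance follows the degenerate multisecretary examples of Arlotto and Gurvich (2019). Qu and Varma (2026) study reward–queue trade-offs for one queue against a fluid benchmark.

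## 2. Model and Preliminaries

**Notation.** We write $h=\gamma/T$ and $x(S)=\sum_{i\in S}x_i$. A fraction with denominator zero is $\infty$. We drop the index $i$ when discussing one affiliate.

**Problem Setup.** There are $m$ affiliates and $T$ periods. In period $t$ one case arrives, with type $A_t$ drawn i.i.d. from an unknown distribution $\mathcal F$. The type gives rewards $w_t\in[0,1]^m$ and says whether the case is *free* or *tied* to one affiliate.

A tied case goes to its affiliate. Let $a_{t,i}$ indicate a tie to $i$, and let $q_i=\mathbb E a_{t,i}$. For a free case the agency chooses $y_t\ge0$ with $\|y_t\|_1\le1$; for a tied case $y_t=0$. Put
$$z_t=a_t+y_t,\qquad N_{t,i}=\sum_{j\le t}a_{j,i},\qquad N_i=N_{T,i},\qquad Y_i=\sum_t y_{t,i}.$$
Our algorithms make integral decisions. Our lower bounds allow fractional ones.

**Resource Limitations.** Affiliate $i$ has an integer quota $c_i=\rho_iT\in[1,T]$. An online algorithm may match a free case to $i$ only if doing so keeps the current total of $i$ at most $c_i$. This is the rule that the algorithms of Bansak et al. enforce. Later tied cases may still push the total above the quota, at a cost of $\alpha\ge0$ each.

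Service tokens $s_{t,i}\sim\mathrm{Ber}(r_i)$ are i.i.d. over time and independent of arrivals. Backlogs satisfy $b_0=0$ and
$$b_{t,i}=(b_{t-1,i}+z_{t,i}-s_{t,i})_+ .$$
The service slack is $\epsilon_i=r_i-\rho_i$.

**Information Setting.** The agency knows $T,c,r,\alpha,\gamma$. It chooses $y_t$ from $A_t$ and its current information $\mathcal G_t$. This contains past types, past decisions, and possibly signals about past service. The pair $(A_t,s_t)$ is independent of everything earlier. The congestion-aware setting reveals all past tokens, and the congestion-oblivious setting reveals none.

**Objective and Performance Metric.** The value of a matching is
$$\sum_t w_t\cdot z_t-\alpha\sum_i(Y_i+N_i-c_i)_+-h\sum_{t,i}b_{t,i}.$$
We write $\mathsf{ALG}$ for the value obtained by an online algorithm.

**Definition 1 (Benchmark and Regret).** $\mathsf{OPT}$ is the largest value attainable with all types and tokens known in advance, subject to $Y_i\le(c_i-N_i)_+$ for all $i$. The regret on $\mathcal F$ is $\mathbb E[\mathsf{OPT}-\mathsf{ALG}]$.

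Let $\mathsf{TIED}$ and $b^\circ$ be the value and backlog when no free case is matched. Let $I_{t,i}$ indicate a token left unused in that system. The *excess backlog* $\tilde b=b-b^\circ$ satisfies
$$\tilde b_t=(\tilde b_{t-1}+y_t-I_t)_+,\tag{1}$$
as one checks separately for $I_t=0$ and $I_t=1$. The value of any matching is then
$$\mathsf{TIED}+\sum_t w_t\cdot y_t-\alpha\sum_iO_i-h\sum_{t,i}\tilde b_{t,i},\qquad O_i=\big(Y_i-(c_i-N_i)_+\big)_+ .\tag{2}$$
The offline constraint says exactly that $O_i=0$. We use two standard facts.

**Lemma 1 (Drift Identity).** *For one affiliate with $z_t\in\{0,1\}$, and $\psi(b)=b(b+1)/2$,*
$$\mathbb E\psi(b_T)=\sum_t\mathbb E[b_{t-1}(z_t-r)]+(1-r)\sum_t\mathbb Ez_t .$$
*If the arrival probability given the past is always at most $u<r$, then $\sum_{t=1}^T\mathbb Eb_t\le uT/(r-u)$.*

*Proof.* On every path, $\psi(b_t)-\psi(b_{t-1})=b_{t-1}(z_t-s_t)+z_t(1-s_t)$. Take expectations and sum. For the second claim use $\psi(b_T)\ge b_T$. ∎

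**Lemma 2 (Running Maximum).** *A random walk with $S_0=0$ and bounded i.i.d. increments satisfies $\mathbb E\max_{0\le j\le L}S_j=\sum_{j=1}^L\mathbb E(S_j)_+/j$. If the increments have mean at most $0$ and variance $\sigma^2$, this is at most $\sigma\sqrt L$.*

*Proof.* The identity is due to Kac; see Spitzer (1956). The bound follows from $\mathbb E(S_j)_+\le\sigma\sqrt j/2$. ∎

## 3. Algorithm Design for Nonnegative Service Slack

Throughout this section $\epsilon_i\ge0$ for all $i$.

### 3.1 Motivation: Pricing the Expected Backlog

The drift in Lemma 1 is linear in $b_{t-1}$. An algorithm may therefore replace the backlog by its conditional mean
$$\hat b_{t-1}=\mathbb E[b_{t-1}\mid\mathcal G_t].$$
In the aware setting this is the backlog itself. In the oblivious setting it is computed by propagating the law of $b_t$ through the backlog recursion, using $r$ and the past decisions.

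To handle arbitrary tied cases, we also pace each quota with a virtual queue that starts high enough to keep the affiliate closed. The affiliate opens only once tied arrivals have fallen behind the pace.

### 3.2 Algorithm and Analysis

**Algorithm 1 (Expected-Backlog Dual Learning).** For each $i$ set
$$e_i=\max\{\epsilon_i,\sqrt{h\rho_i}\},\qquad\tilde\rho_i=(r_i-e_i)_+,\qquad\zeta_i=2h/e_i,\qquad Q_{0,i}=\sqrt{c_i}+1,$$
with $\zeta_i=0$ if $\gamma=0$. In period $t$:

- **Primal phase.** Set $\theta_{t,i}=\min\{1,Q_{t-1,i}/\sqrt{c_i}\}$ and $\pi_{t,i}=\theta_{t,i}+\zeta_i\hat b_{t-1,i}$. Match a free case to an affiliate maximizing $w_{t,i}-\pi_{t,i}$ if that maximum is strictly positive. Otherwise leave it unmatched.
- **Dual phase.** Set $Q_{t,i}=(Q_{t-1,i}+z_{t,i}-\tilde\rho_i)_+$.

**Theorem 1 (Regret under Nonnegative Slack).** *In every information setting and for every $\mathcal F$, Algorithm 1 is feasible and*
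$$\mathbb E[\mathsf{OPT}-\mathsf{ALG}]\le\sum_{i=1}^m\big[(4+\alpha)\sqrt{c_i}+5\kappa_i\big],\qquad\kappa_i=\min\Big\{\frac{\gamma\rho_i}{\epsilon_i},\sqrt{\gamma c_i}\Big\}.$$

**Remark 1 (Inexact Service Rates).** If only lower bounds $r_i'\in[\rho_i,r_i]$ are known, run the oblivious version with $r'$. The theorem then holds with slacks $r_i'-\rho_i$. Indeed, the decisions do not depend on the tokens, and extra tokens only reduce $\tilde b$ by (1). The bound on $\mathsf{OPT}-\mathsf{TIED}$ in Step 2 below does not use the tokens.

### 3.3 Proof of Theorem 1

Note that $\tilde\rho\le\rho$ and $(\rho-\tilde\rho)T\le\kappa$. For $\gamma>0$ we have $\kappa=\gamma\rho/e$.

**Step 1: Pacing.** If a free case is matched to the affiliate in period $t$, then $Q_{t-1}<\sqrt c$, so $Q_t<Q_0$. Since $Q_t\ge Q_0+\sum_{j\le t}z_j-\tilde\rho t$,
$$\sum_{j\le t}z_j\le\tilde\rho t\quad\text{whenever }y_t=1.\tag{3}$$
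This proves feasibility and gives $Y\le c$.

**Step 2: Reducing to one affiliate.** Let $y^*$ be the offline solution. The static rule $\frac1T\sum_t\mathbb E[y_t^*\mid A_t=A]$ has the same expected reward as $y^*$. Its expected total flow to $i$ is at most
$$\mathbb E(c_i-N_i)_+\le(c_i-q_iT)_++\sqrt{c_i}.$$
Here we used the variance of $N_i$ if $q_i\le\rho_i$, and monotonicity in $q_i$ otherwise. Scale down each coordinate to obtain a static rule $\bar y(A)$ with rates $x_i\le(\tilde\rho_i-q_i)_+$. By (2),
$$\mathbb E[\mathsf{OPT}-\mathsf{TIED}]\le T\,\mathbb E[w\cdot\bar y(A)]+\sum_i(\sqrt{c_i}+\kappa_i).$$

The algorithm ensures $(w_t-\pi_t)\cdot y_t\ge(w_t-\pi_t)\cdot\bar y(A_t)$, and $\pi_t$ is independent of $A_t$. By (2) again, the regret is at most the sum over affiliates of
$$\sqrt c+\kappa+\underbrace{\sum_t\mathbb E[\theta_t(x-y_t)]}_{\text{(A)}}+\underbrace{\alpha\,\mathbb EO}_{\text{(B)}}+\underbrace{\sum_t\mathbb E\big[\zeta\hat b_{t-1}(x-y_t)+h\tilde b_t\big]}_{\text{(C)}} .$$

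**Step 3: Putting everything together.** The next lemma, proved in Appendix A, completes the proof.

**Lemma 3 (Per-affiliate Losses).** *We have* $\text{(A)}\le3\sqrt c$, $\text{(B)}\le\alpha\sqrt c$ *and* $\text{(C)}\le4\kappa$.

## 4. Algorithm Design for Arbitrary Service Rates

We now allow any $r\in[0,1]^m$. In this section and Appendix B, $C$ denotes constants depending only on $m$ and $\alpha$.

### 4.1 Motivation: A Surrogate Planning Problem

A case added in period $t$ causes at most $h(T-t+1)$ in congestion cost. It can therefore pay to overload a slow server late in the horizon. We charge overload at the rate $k_t$, where
$$k_t=\min\{1,h(T-t+1)\},\qquad\delta=\sqrt{(1+\gamma)/T},\qquad\bar\lambda=1+\alpha .$$

To remove ties between options, let $\tilde w=w-U/T$, with $U$ independent and uniform on $[0,1]^m$. At prices $p\in\mathbb R^m$, a free case *picks* the affiliate with the largest $\tilde w_i-p_i$, provided this is positive. Let $d_i(p)$ be the probability that the arriving case is free and picks $i$. Define
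$$G(p)=\mathbb E\big[\mathbf 1\{\text{free}\}\max_i(\tilde w_i-p_i)_+\big],\qquad R(x)=\inf_p\{G(p)+p\cdot x\}.$$
Then $G$ is convex and continuously differentiable, with $\nabla G=-d$. The concave function $R(x)$ is the best perturbed reward per period of a static rule with flow $x$.

**Definition 2 (Surrogate Problem).** Let $\mu_i=(r_i-q_i-2\delta)_+$, $f_i=(c_i-q_iT)_+$ and $o(x)=\|(x-\mu)_+\|_1$. Define
$$\phi_t(\lambda)=\max_x\Big\{R(x)-\lambda\cdot x-k_t\,o(x)-\frac{\|x\|_2^2}{2T}\Big\},$$
$$V_t(\xi)=\min_{\lambda\in[0,\bar\lambda]^m}\Big\{\sum_{j=t}^T\phi_j(\lambda)+\lambda\cdot\xi\Big\}.$$

The maximizer $x_t(\lambda)$ is unique and equals $-\nabla\phi_t(\lambda)$. By the optimality conditions, $x=x_t(\lambda)$ has a *supporting price* $p\ge\lambda$ with
$$x=d(p),\qquad x_i=\operatorname{median}\{T(p_i-\lambda_i-k_t),\ \mu_i,\ T(p_i-\lambda_i)\}.\tag{4}$$

The difficulty is that very different vectors $\lambda$ can be nearly optimal for the future while prescribing different actions now. We consider all of them together.

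**Definition 3 (Nearly Optimal Prices).** For $t<T$, let $\bar x(\lambda)=\frac1{T-t}\sum_{j>t}x_j(\lambda)$. The set $\Lambda_t(\bar c,\eta)$ consists of those $\lambda\in[0,\bar\lambda]^m$ such that, for every $i$,
$$\lambda_i<\bar\lambda\ \Rightarrow\ \bar x_i(\lambda)\le\bar c_i+\eta,\qquad\lambda_i>0\ \Rightarrow\ \bar x_i(\lambda)\ge\bar c_i-\eta .$$

This set is compact. For $\eta=0$ it is the set of minimizers defining $V_{t+1}((T-t)\bar c)$, so it is nonempty for every $\eta\ge0$.

### 4.2 Algorithm and Analysis

**Algorithm 2 (Centroid Re-solving).** Match no free case in periods $1$ and $T$, and put $\hat x_1=\hat x_T=0$. For $n=1,2,4,\dots$, *epoch $n$* consists of the periods $n<t\le\min\{2n,T-1\}$. During it, a hat denotes a quantity of Section 4.1 computed from the empirical distribution of the first $n$ types. Let
$$\eta^{(n)}=n^{-1/2}(T/n)^{1/3},\qquad\eta_t=\eta^{(n)}+\frac1{T-t},\qquad X_t=\sum_{j<t}\hat x_j .$$
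In period $t$:

- **Dual phase.** Let $\hat\lambda_t$ be the centroid, within its affine hull, of the convex hull of $\hat\Lambda_t\big(\frac{\hat f-X_t}{T-t},\eta_t\big)$. Set $\hat x_t=\hat x_t(\hat\lambda_t)$, and let $p_t$ be a supporting price.
- **Primal phase.** If the case is free, perturb its rewards. If it picks $i$ at prices $p_t$ and $\hat x_{t,i}>0$, *propose* it to $i$. Accept the proposal unless the quota of $i$ is full.

**Theorem 2 (Regret under Arbitrary Service Rates).** *Algorithm 2 is congestion-oblivious. For all $c$, $r$, $\gamma\ge0$ and $\mathcal F$, its regret is at most $C\sqrt{(1+\gamma)T}$.*

### 4.3 Proof of Theorem 2

The lemmas of this subsection are proved in Appendix B. Define the *planned payoff*
$$\Psi_t=\hat\phi_t(\hat\lambda_t)+\hat\lambda_t\cdot\hat x_t,\qquad\Psi_1=\Psi_T=0,$$
and the estimation error
$$\mathcal E_n=\sup_p\|\hat d(p)-d(p)\|_1+\|\hat q-q\|_1 .$$

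**Step 1: Relating both sides to the surrogate problem.**

**Lemma 4 (Benchmark).** $\mathbb E[\mathsf{OPT}-\mathsf{TIED}]\le V_1(f)+C\delta T$.

**Lemma 5 (Implementation).**
$$\mathbb E[\mathsf{ALG}-\mathsf{TIED}]\ge\mathbb E\Big[\sum_t\Psi_t-\bar\lambda\|(X_{T+1}-f)_+\|_1\Big]-C\delta T.$$

**Step 2: Robustness of the centroid.**

**Lemma 6 (Estimation).** *We have $\mathbb E\mathcal E_n^4\le C/n^2$. For all $t$ and $\lambda\ge0$, both $|\hat\phi_t(\lambda)-\phi_t(\lambda)|$ and $\|\hat x_t(\lambda)-x_t(\lambda)\|_\infty$ are at most $\mathcal E_n$.*

The key lemma says that the action at the centroid is nearly optimal for every nearly optimal price. It holds for any distribution, including an empirical one.

**Lemma 7 (Centroid Lemma).** *Let $\eta\ge1/(T-t)$, and let $\lambda^\circ$ be the centroid of the convex hull of $\Lambda_t(\bar c,\eta)$. Every $\lambda\in\Lambda_t(\bar c,\eta)$ satisfies*
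$$\phi_t(\lambda)-\phi_t(\lambda^\circ)+(\lambda-\lambda^\circ)\cdot x_t(\lambda^\circ)\le C\eta .$$

**Step 3: Putting everything together.** Define
$$L_t=V_t(f-X_t)-V_{t+1}(f-X_{t+1})-\Psi_t .$$
Since $V_{T+1}(\xi)=-\bar\lambda\|(-\xi)_+\|_1$, Lemmas 4 and 5 bound the regret by $\sum_t\mathbb EL_t+C\delta T$. It remains to show $\sum_t\mathbb EL_t\le C\sqrt T$.

Let $\lambda'$ be a minimizer defining $V_{t+1}(f-X_{t+1})$. Using $\lambda'$ in $V_t$ gives
$$L_t\le\phi_t(\lambda')+\lambda'\cdot\hat x_t-\Psi_t .$$
In particular $L_1,L_T\le1$. For $t$ in epoch $n$, Lemma 6 gives
$$L_t\le\mathcal E_n+\hat\phi_t(\lambda')-\hat\phi_t(\hat\lambda_t)+(\lambda'-\hat\lambda_t)\cdot\hat x_t .\tag{5}$$
We have $\|\hat f-f\|_1\le T\mathcal E_n$ and $\|X_{t+1}-X_t\|_1\le1$. By the optimality conditions for $\lambda'$ and Lemma 6,
$$\lambda'\in\hat\Lambda_t\Big(\frac{\hat f-X_t}{T-t},\ \mathcal E_n+\frac{T\mathcal E_n+1}{T-t}\Big).\tag{6}$$
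We use these facts in two ways.

*(i)* If $t\le T/2$ and $3\mathcal E_n\le\eta^{(n)}$, the margin in (6) is at most $\eta_t$. Lemma 7 and (5) give $L_t\le C\eta_t$.

*(ii)* Define $\hat L_t$ like $L_t$, but with $\hat V$ and $\hat f$. The argument above applies to $\hat L_t$ with error zero, so $\hat L_t\le C\eta_t$ always. Over an epoch, both $\sum L_t$ and $\sum\hat L_t$ telescope. Their difference involves only the two endpoints, and is at most $CT\mathcal E_n$ by Lemma 6.

Use (i) for epochs with $2n\le T/2$ and $3\mathcal E_n\le\eta^{(n)}$, and (ii) otherwise. At most two epochs have $2n>T/2$, and for these $T\,\mathbb E\mathcal E_n\le C\sqrt T$. For the others,
$$T\,\mathbb E\big[\mathcal E_n\mathbf 1\{3\mathcal E_n>\eta^{(n)}\}\big]\le\frac{27\,T\,\mathbb E\mathcal E_n^4}{(\eta^{(n)})^3}\le C\sqrt n .$$
Finally, $\sum_t\eta_t\le\sum_n n^{1/6}T^{1/3}+1+\log T$. The sums over $n$ are geometric, so $\sum_t\mathbb EL_t\le C\sqrt T$. ∎

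## 5. Matching Lower Bounds

Let $u_i=\min\{\rho_i,r_i\}$. In this section and Appendix C, the notation $\gtrsim$ hides positive constants depending only on $\nu$.

**Theorem 3 (Lower Bound).** *For every $\nu\in(0,1)$ there is $c_*$ with the following property. Suppose $\sum_i\rho_i\le1$ and, for all $i$,*
$$\max\{\rho_i,r_i\}\le1-\nu,\qquad u_iT\ge c_*,\qquad\gamma\le r_iT .$$
*Then there is a distribution $\mathcal F$ without tied cases on which every online algorithm, even one that knows $\mathcal F$ and observes all backlogs, has*
$$\mathbb E[\mathsf{OPT}-\mathsf{ALG}]\gtrsim\sum_i\Big[\sqrt{u_iT}+\min\Big\{\frac{\gamma u_i}{(\epsilon_i)_+},\sqrt{\gamma u_iT}\Big\}\Big].$$

For fixed $\alpha$ this matches Theorem 1 term by term, uniformly in $m$. Combining it with Theorems 1 and 2 answers our question.

**Corollary 1 (Minimax Regret).** *Fix $m$, $\alpha$ and $\nu>0$. Let $\rho_i,r_i\in[\nu,1-\nu]$, $\sum_i\rho_i\le1$, $0\le\gamma\le\nu T$, and $\epsilon=\min_i(r_i-\rho_i)$. For large $T$ and in every information setting,*
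$$\inf_{\text{algorithms}}\ \sup_{\mathcal F}\ \mathbb E[\mathsf{OPT}-\mathsf{ALG}]=\Theta\Big(\sqrt T+\min\{\gamma/\epsilon_+,\sqrt{\gamma T}\}\Big).$$

*Proof of Theorem 3.* Each case will have positive reward for at most one affiliate, and we call it *valuable* for that affiliate. Affiliate $i$ receives valuable cases with probability at most $\rho_i$, so these streams fit into one distribution. Removing a zero-reward match never hurts. It therefore suffices to bound the regret of each affiliate separately and add.

Fix an affiliate and write $\epsilon$ for $(\epsilon_i)_+=r-u$. Appendix C proves two lemmas.

**Lemma 8 (Quota Loss).** *There is $\theta_0=\theta_0(\nu)\in(0,1)$ such that, if $\gamma\le1/4$ or $\gamma\rho/\epsilon\le\theta_0\sqrt c$, some stream forces regret $\gtrsim\sqrt c$.*

**Lemma 9 (Congestion Loss).** *For $\gamma>0$, some stream forces regret $\gtrsim\gamma K^\circ$, where $K^\circ=\min\{u/\epsilon,\sqrt{u/h},\sqrt{uT}\}$.*

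Put $\kappa=\min\{\gamma u/\epsilon,\sqrt{\gamma uT}\}$. If Lemma 8 applies, then $\sqrt{uT}+\kappa\le2\sqrt c$ and we are done. Otherwise $\gamma>1/4$ and $\kappa\gtrsim\sqrt{uT}$. In that case $\gamma K^\circ\ge\kappa/2$, and Lemma 9 finishes the proof. ∎

## 6. Conclusion and Future Directions

The minimax regret of this model is described by one formula, whatever the sign of the service slack and whatever is observed about backlogs.

Three quantitative questions remain open. We have not optimized the dependence on $\alpha$. The constant in Theorem 2 grows rapidly with $m$, so the sharp dependence on $m$ is established only for nonnegative slack. We also make no efficiency claim for the centroid computation in Algorithm 2. Regret against the best online policy, instead of the offline optimum, is another natural direction.

## Appendix A. Proof of Lemma 3

If $\tilde\rho=0$, then $x=0$ and $Y=0$ by (3), so all three terms vanish. Assume $\tilde\rho>0$, so that $r-\tilde\rho=e\le1$.

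**Term (A).** If $q>\tilde\rho$, then $x=0$ and the term is nonpositive. Otherwise $x\le\tilde\rho-q$, so $\text{(A)}\le\sum_t\mathbb E[\theta_t(\tilde\rho-z_t)]$.

Let $\Phi(Q)=\int_0^{Q_+}\min\{1,v/\sqrt c\}\,dv$. Its derivative is $c^{-1/2}$-Lipschitz, so
$$\Phi(Q_t)\le\Phi(Q_{t-1})+\theta_t(z_t-\tilde\rho)+\frac{(z_t-\tilde\rho)^2}{2\sqrt c}.$$
We have $\Phi(Q_0)\le\frac32\sqrt c$ and $\sum_t\mathbb E(z_t-\tilde\rho)^2\le\mathbb EY+qT+\tilde\rho^2T\le3c$. Summing gives $\text{(A)}\le3\sqrt c$.

**Term (B).** If $Y=0$, then $O=0$. Otherwise, (3) at the last free match $t$ gives $Y+N_t\le\rho t$.

If $q\le\rho$, this yields
$$O\le(Y+N-c)_+\le\max_{0\le t\le T}\{N-N_t-\rho(T-t)\}.$$
Lemma 2, applied backwards in time, bounds the mean by $\sqrt c$.

If $q>\rho$, then $O\le Y\le\max_{0\le t\le T}(\rho t-N_t)$. The mean of this maximum is at most its value when $q=\rho$, which is at most $\sqrt c$ by Lemma 2.

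**Term (C).** Assume $\gamma>0$, since otherwise the term is zero.

*Case 1: $q\le\tilde\rho+e/2$.* Here $r-q-x\ge e/2$, so $\zeta x+h\le\zeta(r-q)$. Also $h\le\zeta$.

The decision $y_t$ is a function of $\mathcal G_t$ and $A_t$, and $A_t$ is independent of the past. Hence $\mathbb E[b_{t-1}y_t]=\mathbb E[\hat b_{t-1}y_t]$. Subtracting Lemma 1 for $b^\circ$ from Lemma 1 for $b$ gives
$$\mathbb E[\psi(b_T)-\psi(b_T^\circ)]+(r-q)\sum_t\mathbb E\tilde b_{t-1}=\sum_t\mathbb E[\hat b_{t-1}y_t]+(1-r)\mathbb EY .$$
Since $\tilde b_T\le\psi(b_T)-\psi(b_T^\circ)$ and $\mathbb E\hat b_{t-1}=\mathbb E[b_{t-1}^\circ+\tilde b_{t-1}]$, it follows that
$$\text{(C)}\le\zeta x\sum_t\mathbb Eb^\circ_{t-1}+\zeta\,\mathbb EY .$$
If $x>0$, then $q<\rho$, and Lemma 1 gives $x\sum_t\mathbb Eb^\circ_{t-1}\le xqT/(r-q)\le c$. Therefore $\text{(C)}\le2\zeta c=4\kappa$.

*Case 2: $q>\tilde\rho+e/2$.* Now $x=0$, so $\text{(C)}\le\gamma\,\mathbb EY$. Put $\vartheta=\tilde\rho/q<1$. Then
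$$\mathbb E\vartheta^{a_t-\tilde\rho}=(1-q+\tilde\rho)(q/\tilde\rho)^{\tilde\rho}\le\exp(\tilde\rho-q)\exp(q-\tilde\rho)=1 .$$
Thus $\vartheta^{N_t-\tilde\rho t}$ is a nonnegative supermartingale. By (3) and the maximal inequality,
$$\mathbb P(Y\ge j)\le\mathbb P\big(\max_t(\tilde\rho t-N_t)\ge j\big)\le\vartheta^j .$$
Summing over $j\ge1$ gives $\mathbb EY\le\tilde\rho/(q-\tilde\rho)\le2\rho/e$. Hence $\text{(C)}\le2\kappa$. ∎

## Appendix B. Missing Proofs of Section 4

### B.1 Proof of Lemma 4

Let $\lambda$ be a minimizer defining $V_1(f)$. Since $k_t\,o(x)=\max_{\beta\in[0,k_t]^m}\beta\cdot(x-\mu)$, the minimax theorem gives
$$\min_{\beta\in[0,k_t]^m}\{G(\lambda+\beta)+\mu\cdot\beta\}\le\phi_t(\lambda)+\frac1{2T}.\tag{7}$$

**Choosing the multipliers.** We claim that the minimizers $\beta_t$ in (7) can be chosen with $\beta_t\le\beta_{t+1}+h\mathbf 1$, where $\beta_{T+1}=0$. For any $p,p'$,
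$$G\big((p-h\mathbf 1)\vee p'\big)+G\big(p\wedge(p'+h\mathbf 1)\big)\le G(p)+G(p').\tag{8}$$
To see this, fix a free case whose surpluses at $p$ and $p'$ are $g$ and $g'$. Its surpluses at the two prices on the left are at most $\min\{g+h,g'\}$ and $\max\{g,g'-h\}$. These add up to $g+g'$.

The claim holds at $t=T$ because $k_T\le h$. Given $\beta_{t+1}$, take any minimizer $\beta$ for period $t$. Since $k_{t+1}\le k_t\le k_{t+1}+h$, the vector $(\beta-h\mathbf 1)\vee\beta_{t+1}$ is feasible for period $t+1$. Likewise $\beta\wedge(\beta_{t+1}+h\mathbf 1)$ is feasible for period $t$. Their sum is $\beta+\beta_{t+1}$, so by (8) both are minimizers. Take the second as $\beta_t$.

**Weak duality.** By (1) and summation by parts,
$$\sum_t\beta_t\cdot(y_t-I_t)\le\sum_t(\beta_t-\beta_{t+1})\cdot\tilde b_t\le h\sum_{t,i}\tilde b_{t,i}.$$
Combining this with (2) and the offline constraint,
$$\mathbb E[\mathsf{OPT}-\mathsf{TIED}]\le\sum_t\Big[G(\lambda+\beta_t)+\frac1T+\beta_t\cdot\mathbb EI_t\Big]+\sum_i\lambda_i\,\mathbb E(c_i-N_i)_+ .$$
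The last sum is at most $\lambda\cdot f+C\sqrt T$.

For one affiliate, $b_t^\circ$ is distributed as the running maximum of a random walk, so its mean is nondecreasing. Since $\mathbb EI_t=r-q+\mathbb E[b_t^\circ-b_{t-1}^\circ]$, we get $\mathbb EI_t\ge(r-q)_+$. Also
$$\sum_tI_t=\max_{0\le t\le T}\sum_{j\le t}(s_j-a_j),$$
whose mean is at most $(r-q)_+T+\sqrt T$ by Lemma 2. As $0\le\beta_t\le1$ and $(r-q)_+\le\mu+2\delta$,
$$\sum_t\beta_t\cdot\mathbb EI_t\le\sum_t\beta_t\cdot\mu+C\delta T .$$
Now apply (7). ∎

### B.2 Proof of Lemma 6

The events defining $d_i(p)$ are intersections of $m$ half-spaces with a fixed set. They form a class whose VC dimension depends only on $m$. For such a class, the uniform deviation of the empirical measure has fourth moment at most $C/n^2$ (van der Vaart and Wellner 1996, Theorems 2.6.7 and 2.14.1). By Jensen's inequality, averaging over the perturbations preserves this bound. Thus $\mathbb E\mathcal E_n^4\le C/n^2$.

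**Values.** For $p\ge0$ we have $G(p)=\int_0^1\|d(p+v\mathbf 1)\|_1\,dv$. Therefore
$$|\hat G(p)-G(p)|\le\sup_{p'}\|\hat d(p')-d(p')\|_1 .\tag{9}$$
By Fenchel duality,
$$\phi_t(\lambda)=\min_p\Big\{G(p)+\sup_x\Big[(p-\lambda)\cdot x-k_to(x)-\frac{\|x\|_2^2}{2T}\Big]\Big\},$$
and the minimum is attained at a supporting price $p\ge\lambda\ge0$. Replacing $\mu$ by $\hat\mu$ changes the supremum by at most $\|\hat\mu-\mu\|_1\le\|\hat q-q\|_1$. Together with (9), this bounds $|\hat\phi_t-\phi_t|$ by $\mathcal E_n$.

**Flows.** We use the following substitution property. For $\theta\ge0$ and $P=\{i:p_i'-p_i>\theta\}$,
$$d(p')(P)\le d(p)(P).\tag{10}$$
Every option outside $P$, including staying unmatched, becomes dearer by at most $\theta$. So a case that picks an affiliate in $P$ at $p'$ also does so at $p$.

Let $p$ and $\hat p$ support $x=x_t(\lambda)$ and $\hat x=\hat x_t(\lambda)$, and let $P=\{i:\hat p_i>p_i\}$. By (10), $\hat x(P)\le x(P)+\sup\|\hat d-d\|_1$. By (4), $\hat x_i\ge x_i-|\hat\mu_i-\mu_i|$ for each $i\in P$. Hence $|\hat x_i-x_i|\le\mathcal E_n$ on $P$. The set where $\hat p_i<p_i$ is symmetric, and (4) handles $\hat p_i=p_i$ directly. ∎

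### B.3 Proof of Lemma 7

Write $\Lambda(\eta)$ for $\Lambda_t(\bar c,\eta)$, and $\operatorname{avg}$ for the average over $j=t+1,\dots,T$.

**Step 1: Monotonicity on level sets.** Let $v=\lambda'-\lambda$, $\theta\ge0$, and $\{i:v_i>\theta\}\subseteq S\subseteq\{i:v_i\ge\theta\}$. We claim that for every $j$,
$$x_j(\lambda')(S)\le x_j(\lambda)(S).\tag{11}$$
Let $x,x'$ be the two flows, let $p,p'$ support them, and put $P=\{i:p_i'-p_i>\theta\}$. By (4), $x_i'\ge x_i$ on $P\setminus S$ and $x_i'\le x_i$ on $S\setminus P$. So $x'(S)-x(S)\le x'(P)-x(P)$, which is nonpositive by (10).

**Step 2: Nearly optimal prices give similar plans.** Let $\lambda,\lambda'\in\Lambda(\eta)$ and $v=\lambda'-\lambda$. List the indices with $v_i>0$ in decreasing order of $v_i$. Separately list those with $v_i<0$ in increasing order. Let $\mathcal S$ be the family of nonempty initial segments of the two lists, so $|\mathcal S|\le m$. Put
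$$\Gamma_j=\sum_{S\in\mathcal S}|x_j(\lambda')(S)-x_j(\lambda)(S)| .$$

Take $S$ from the first list. By (11), $x_j(\cdot)(S)$ is nonincreasing along the segment from $\lambda$ to $\lambda'$, for every $j$. Each $i\in S$ has $\lambda_i<\bar\lambda$ and $\lambda_i'>0$, so $\bar x(\lambda)(S)-\bar x(\lambda')(S)\le2m\eta$. The second list is symmetric. Hence $\operatorname{avg}\Gamma_j\le2m^2\eta$.

Every $\lambda''$ on the segment satisfies
$$\|x_j(\lambda'')-x_j(\lambda)\|_\infty\le\Gamma_j,\qquad\|x_j(\lambda'')-x_j(\lambda')\|_\infty\le\Gamma_j .\tag{12}$$
For a coordinate with $v_i\ne0$, subtract two consecutive initial segments. For a coordinate with $v_i=0$, apply (11) with $\theta=0$ to $\{l:v_l>0\}\cup\{i\}$, and in the reverse direction to $\{l:v_l<0\}\cup\{i\}$.

If $\lambda_i''>0$, then one endpoint has a positive $i$th coordinate. The same holds for the condition $\lambda_i''<\bar\lambda$. So (12) gives $\lambda''\in\Lambda((2m^2+1)\eta)$. By Carathéodory's theorem, $m$ such steps reach every point of the convex hull. Thus
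$$\mathcal K:=\operatorname{conv}\Lambda(\eta)\subseteq\Lambda(\eta'),\qquad\eta'=(2m^2+1)^m\eta .$$

**Step 3: The current dual function is almost affine on $\mathcal K$.** The convex function $D(\lambda)=\operatorname{avg}\phi_j(\lambda)+\bar c\cdot\lambda$ has gradient $\bar c-\bar x(\lambda)$. For $\lambda,\lambda'\in\Lambda(\eta')$, Definition 3 gives
$$D(\lambda')-D(\lambda)\ge(\bar c-\bar x(\lambda))\cdot(\lambda'-\lambda)\ge-m\bar\lambda\eta' .$$
So $D$ varies by at most $C\eta$ on $\mathcal K$.

Put $o_j(\lambda)=o(x_j(\lambda))\in[0,1]$. Testing the maximizer of each period in the adjacent period gives
$$(k_{j-1}-k_j)\,o_{j-1}\le\phi_j-\phi_{j-1}\le(k_{j-1}-k_j)\,o_j .$$
In particular $o_j$ is nondecreasing in $j$; when $k_{j-1}=k_j$, the two maximizers coincide.

The weights $\omega_j=(T-j+1)(k_{j-1}-k_j)$ lie in $[0,1]$. Indeed, $k_{j-1}-k_j\le h$, and this difference vanishes unless $h(T-j+1)<1$. Summation by parts gives
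$$\operatorname{avg}\phi_j-\phi_t=\operatorname{avg}\big[(T-j+1)(\phi_j-\phi_{j-1})\big].$$
The right side differs from $\operatorname{avg}[\omega_jo_j]$ by at most $\operatorname{avg}(o_j-o_{j-1})\le1/(T-t)\le\eta$.

By Step 2 applied with $\eta'$, the function $\operatorname{avg}[\omega_jo_j(\lambda)]$ varies by at most $2m^3\eta'$ on $\mathcal K$. Therefore $g(\lambda)=\phi_t(\lambda)+\bar c\cdot\lambda$ varies by at most $C\eta$ on $\mathcal K$.

**Step 4: The centroid.** Minkowski's centroid inequality (Bonnesen and Fenchel 1934) states that, for a compact convex $\mathcal K\subset\mathbb R^m$ with centroid $\lambda^\circ$ and any $\lambda\in\mathcal K$, the point $\lambda''=\lambda^\circ-(\lambda-\lambda^\circ)/m$ lies in $\mathcal K$. The quantity to be bounded equals
$$g(\lambda)-g(\lambda^\circ)+m\nabla g(\lambda^\circ)\cdot(\lambda''-\lambda^\circ).$$
By convexity this is at most $g(\lambda)-g(\lambda^\circ)+m\,(g(\lambda'')-g(\lambda^\circ))\le C\eta$. ∎

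### B.4 Proof of Lemma 5

In epoch $n$, a proposal to $i$ has conditional probability $\chi_{t,i}=d_i(p_t)\mathbf 1\{\hat x_{t,i}>0\}$. Since $\hat x_t=\hat d(p_t)$,
$$\|\chi_t-\hat x_t\|_1+\|\hat\mu-\mu\|_1\le\mathcal E_n .\tag{13}$$
By Lemma 6, the errors $\mathcal E_n$ summed over all periods have expectation at most $C\sqrt T$.

**Reward.** The expected perturbed reward of the picks is $G(p_t)+p_t\cdot d(p_t)$. Both $d_i$ and $\hat d_i$ vanish when $p_{t,i}\ge1$. By (9), this reward is therefore within $2\mathcal E_n$ of $\hat R(\hat x_t)=\hat G(p_t)+p_t\cdot\hat d(p_t)$. Picks that are not proposed have probability at most $\mathcal E_n$. So proposals earn at least
$$\Psi_t+k_t\,\hat o(\hat x_t)-3\mathcal E_n$$
in conditional expectation.

**Quotas.** Let $Y_i'$ count the proposals to $i$. The number of refused proposals and the quantity $O_i$ are each at most $(Y_i'-(c_i-N_i)_+)_+$. Both $Y_i'-\sum_t\chi_{t,i}$ and $N_i-q_iT$ have mean zero and variance at most $T$. By (13), refusals and over-allocation together cost at most
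$$\bar\lambda\,\mathbb E\|(X_{T+1}-f)_+\|_1+C\sqrt T .$$

**Congestion.** Let $\mu_i'=(r_i-q_i-\delta)_+\ge\mu_i$. For the analysis, mark each proposal to $i$ as *regular* with probability $\min\{1,\mu_i'/\chi_{t,i}\}$. The true backlog is at most the backlog of tied and regular cases, plus the number of other proposals so far.

If $\mu_i'=0$, there are no regular cases. Otherwise tied and regular cases arrive at rate at most $r_i-\delta$, and Lemma 1 applies. In both cases,
$$h\sum_t\mathbb E\tilde b_{t,i}\le\frac\gamma\delta+\sum_th(T-t+1)\,\mathbb E(\chi_{t,i}-\mu_i')_+ .$$
Here $\gamma/\delta\le\delta T$. We split the last sum according to $k_t$.

- If $k_t<1$, then $k_t=h(T-t+1)$. By (13), period $t$ contributes at most $k_t\hat o(\hat x_t)+\mathcal E_n$ over all affiliates. The first term cancels the one in the reward bound.
- If $k_t=1$, then $\hat x_t\le\hat\mu$. Otherwise (4) would give a price above one with positive demand. So $\chi_{t,i}>0$ implies $0<\hat x_{t,i}\le r_i-\hat q_i-2\delta$, and hence $(\chi_{t,i}-\mu_i')_+\le(\mathcal E_n-\delta)_+$.

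For each affiliate, periods of the second kind cost at most
$$\gamma\sum_nn\,\mathbb E(\mathcal E_n-\delta)_+\le C\gamma\sum_n\min\Big\{\sqrt n,\frac1{n\delta^3}\Big\}\le\frac{C\gamma}\delta\le C\delta T,$$
where $n$ ranges over powers of two. Substituting these bounds into (2) proves the lemma. ∎

## Appendix C. Missing Proofs of Section 5

We delete the algorithm's zero-reward matches, so $y_t$ now counts valuable mass only. The constant $c_*$ is taken large enough for all estimates below.

### C.1 Proof of Lemma 8

Let *low* cases, with reward $1/2$, arrive with probability $\sqrt c/T$. Let *high* cases, with reward $1$, arrive with probability $\rho-\sqrt c/T$.

Put $T_1=\lfloor T/2\rfloor$ and $T_2=T-T_1$. In the first $T_1$ periods, let $J$ count low cases and let $M$ count all valuable cases. By Chebyshev's inequality, the event
$$\mathcal A=\{\sqrt c/4\le J\le\sqrt c,\ \ |M-\rho T_1|\le2\sqrt c\}$$
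has probability at least $1/2$.

Consider two disjoint events concerning the last $T_2$ periods:

- $\mathcal B_-$: at most $\rho T_2-2\sqrt c$ valuable cases arrive.
- $\mathcal B_+$: at least $\rho T_2+3\sqrt c$ high cases arrive.

Both counts have variance at least $\nu c/4$, and both thresholds lie within $4\sqrt c$ of the mean. By the Berry–Esseen theorem, each event has probability at least some $p_0(\nu)>0$.

Let $X\le J$ be the low mass accepted in the first $T_1$ periods. We improve the algorithm's solution in hindsight.

- On $\mathcal A\cap\mathcal B_-$, all valuable cases fit in the quota. Add the rejected low mass $J-X$.
- On $\mathcal A\cap\mathcal B_+$, at least $c$ high cases arrive, so high mass at least $X$ was rejected. Replace the low mass $X$ by high mass $X$.

Let $W$ be the mass added, with $W=0$ outside these events. The reward rises by $W/2$. Since $\mathcal B_\pm$ are independent of the first $T_1$ periods,
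$$\mathbb EW\ge p_0\,\mathbb E[J\mathbf 1_{\mathcal A}]\ge p_0\sqrt c/8 .$$

The congestion cost rises by at most $\gamma W$. It also rises by at most the cost of accepting every valuable case, which has mean at most $\gamma\rho/\epsilon$ by Lemma 1. Hence the regret is at least
$$\tfrac12\mathbb EW-\min\{\gamma\,\mathbb EW,\ \gamma\rho/\epsilon\}.$$
With $\theta_0=p_0/32$, either hypothesis makes this at least $p_0\sqrt c/32$. ∎

### C.2 Proof of Lemma 9

Valuable cases arrive with probability $u$ and share a reward $\Delta\le1$ chosen below. Let $\xi_t$ indicate a valuable arrival, and put $M=\sum_t\xi_t$.

We construct offline solutions ignoring the quota and then delete any overflow. Since $uT\le c$, this costs at most
$$\Delta\,\mathbb E(M-c)_+\le\Delta\sqrt{uT}.\tag{14}$$
Let $K_*=K_*(\nu)\ge1$ be a large constant.

**Case 1: $K^\circ\le K_*$.** Set $\Delta=\nu h/(2r)$, which is at most one because $h\le r$.

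Mass accepted online in period $t$ waits at least until the next token. Its expected congestion cost per unit is therefore at least $h\sum_{j=1}^{T-t+1}(1-r)^j$. This is at least $\Delta$ when $T-t+1\ge1/r$. Only the remaining periods, fewer than $1/r$, can give a net gain. So the online value is at most $\Delta u/r\le\Delta$.

Offline, divide time into blocks of length $\ell=\lceil\nu/(4r)\rceil$. Then $\nu/4\le r\ell\le1$. Accept one case in each block that has a valuable arrival in its first $\lceil\ell/2\rceil$ periods and a token in its last $\lceil\ell/2\rceil$ periods. Choosing the earliest such arrival, it is served within the block at a cost of at most $h(\ell-1)\le\Delta/2$.

A block qualifies with probability at least
$$(1-\exp(-u\ell/2))(1-\exp(-r\ell/2))\ge\nu u\ell/64,$$
and there are at least $T/(2\ell)$ blocks. With (14), the regret is at least
$$\Delta\big(\nu uT/256-\sqrt{uT}-1\big)\gtrsim\gamma u/r .$$
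If $\epsilon\ge r/2$, then $u/r\ge K^\circ/2$. Otherwise $u/r\ge1/2\ge K^\circ/(2K_*)$. In both cases the regret is $\gtrsim\gamma K^\circ$.

**Case 2: $K^\circ>K_*$.** Now $\epsilon\le u$. The increment $\xi_t-s_t$ has mean $-\epsilon$ and variance $\sigma^2\in[\nu u,3u]$.

Let $\theta=\nu/100$. Choose a multiple $L$ of four such that $K=\sigma\sqrt L$ lies in $[\theta K^\circ/2,\theta K^\circ]$. Set
$$\Delta=hL=hK^2/\sigma^2\le\theta^2/\nu\le1 .$$
Call $\Delta M$ minus the objective value the *loss* of a solution. We show that the online loss is about $\gamma K$ or more, while the offline loss is smaller by a constant factor.

*Online loss.* Define $v$ on $[-1,\infty)$ by $v(-1)=v'(-1)=0$ and
$$v''(x)=2h(K-1-x)_+/\sigma^2 .$$
Then $0\le v'\le\Delta$, so
$$v(b_t)\ge v(b_{t-1}+\xi_t-s_t)-\Delta(\xi_t-y_t).$$
By Taylor's theorem and $\mathbb E(\xi_t-s_t)^2\ge\sigma^2$, every $b\ge0$ satisfies
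$$\mathbb Ev(b+\xi_t-s_t)-v(b)\ge-\epsilon\Delta+h(K-2-b)_+ .$$
Combining the two inequalities,
$$\mathbb E\big[\Delta(\xi_t-y_t)+hb_{t-1}+v(b_t)-v(b_{t-1})\big]\ge h(K-2)-\epsilon\Delta .$$
The backlog is at most that obtained by accepting every valuable case, so $\mathbb Eb_T\le\sigma\sqrt T$ by Lemma 2. Summing over $t$, the expected online loss is at least
$$\gamma(K-2)-\epsilon\Delta T-\Delta\sigma\sqrt T .\tag{15}$$

*Offline loss.* Simulate the system that accepts every valuable case and serves last-in-first-out. For each case, let $\tau$ be the number of periods at whose end it is waiting. Accept exactly the cases with $\tau<L$.

These cases can keep their simulated tokens, and the backlog of a work-conserving server is no larger. The loss is therefore at most $h\sum_{\text{cases}}\min\{\tau,L\}$.

This sum counts, for each $t$, the cases that arrived in $(t-L,t]$ and are waiting at the end of period $t$. Under last-in-first-out service, older cases do not affect them. Their number is thus distributed as $\max_{0\le j\le\min\{L,t\}}S_j$, where $S$ has increments $\xi_t-s_t$.

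For all $j$, $\mathbb E(S_j)_+\le0.5\,\sigma\sqrt j$. For $j>L/4$, the standard deviation $\sigma\sqrt j\ge K/2$ is large. The Berry–Esseen theorem and uniform integrability then give $\mathbb E(S_j)_+\le0.41\,\sigma\sqrt j$, since $1/\sqrt{2\pi}<0.41$. By Lemma 2,
$$\mathbb E\max_{j\le L}S_j\le\sigma\Big(\sum_{j\le L/4}\frac{0.5}{\sqrt j}+\sum_{L/4<j\le L}\frac{0.41}{\sqrt j}\Big)\le0.91\,K .$$
With (14), the expected offline loss is at most $0.91\gamma K+\Delta\sqrt{uT}$.

*Putting everything together.* Since $K\le\theta u/\epsilon$, $K\le\theta\sqrt{uT}$ and $\sigma^2\ge\nu u$, both $\epsilon\Delta T$ and $\Delta\sqrt{uT}$ are at most $\gamma K\theta/\nu=0.01\gamma K$. Also $\Delta\sigma\sqrt T\le\sqrt3\,\Delta\sqrt{uT}$. Subtracting the offline loss from (15), the regret is at least $\gamma(0.05K-2)$. For $K_*$ large this is $\gtrsim\gamma K^\circ$. ∎
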